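\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.25in]{geometry}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}

\theoremstyle{plain}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Roman{mainthm}}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\title{Ordinary cusp forms and the $p$-rank of modular curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hida theory takes as its input a cusp form that is ordinary at $p$, but no dimension formula guarantees that a given space contains one. We prove that for each prime $p$, ordinary forms of weight $2$ exist at every sufficiently large level prime to $p$. Equivalently, only finitely many of the curves $X_0(N)$ have $p$-rank $0$. For $p\geq 7$ and $N$ prime, it suffices that $N>16p$. We also produce ordinary forms for almost every nebentypus of a typical prime conductor and, in level $1$, for asymptotically at least a quarter of the even weights modulo $p-1$. The proofs use trace formulas modulo $p$ that have very few terms. We end with consequences for Galois representations and for the moduli of pointed elliptic curves.
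\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Since the work of Hida \cite{Hida}, much of the $p$-adic theory of modular forms has been built on ordinary eigenforms, those whose $T_p$-eigenvalue is a $p$-adic unit. In weight $2$ they also have a geometric meaning. For $p\nmid N$, the number of ordinary forms in an eigenbasis of $S_2(\Gamma_0(N))$ is the $p$-rank $\gamma_p(X_0(N))$ of the modular curve in characteristic $p$.

One expects most eigenforms of weight $2$ and large level to be ordinary. It is not clear, however, that there has to be even one. The eigenvalues of $T_p$ equidistribute in an interval as $N$ grows \cite{Serre}, but that does not prevent all of them from having small positive $p$-adic valuation. So the first question is whether, for a fixed $p$, infinitely many of the curves $X_0(N)$ can have $p$-rank $0$. We show that they cannot.

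\begin{mainthm}[Theorem \ref{level-thm} and Corollary \ref{power-cor}: Varying the level]\label{ThmI}
Let $p$ be any prime. Then $\gamma_p(X_0(N))>0$ for all but finitely many $N$ prime to $p$. If $p\geq 7$, this holds for every odd nonsquare $N>16p$ prime to $p$.

Moreover, if $p\geq5$, $N$ is large, squarefree and prime to $p$, and $p$ does not divide the class number of $\QQ(\sqrt{-pN})$, then $\gamma_p(X_0(N))\gg_p N^{1/4}/\log N$.
\end{mainthm}

When the nebentypus is allowed to vary, we can treat all weights at once.

\begin{mainthm}[Short form of Theorem \ref{char-thm}: Varying the nebentypus]\label{ThmII}
Fix $p\geq 5$, and let $\ell\to\infty$ through primes for which the $p$-part of $\ell-1$ is $o(\log \ell)$. Then all but $o(\ell)$ characters $\chi$ modulo $\ell$ have the following property: for every $k\geq2$ with $\chi(-1)=(-1)^k$, the space $S_k(\ell,\chi)$ contains an ordinary eigenform.
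\end{mainthm}

In level $1$ the remaining parameter is the weight, and what matters is its class modulo $p-1$.

\begin{mainthm}[Short form of Theorem \ref{weight-thm}: Varying the weight]\label{ThmIII}
As $p\to\infty$, ordinary cusp forms of level $1$ exist for a proportion at least $\frac14-o(1)$ of the even weights modulo $p-1$. For every $p\geq 17$, there is one of weight at most $4\sqrt p+2$.
\end{mainthm}

\begin{rmk}
These results settle the question of existence for $X_0(N)$, but they fall short of the expected abundance. For a fixed odd $p$, we do not prove that $\gamma_p(X_0(N))\to\infty$ along all $N$. For no fixed $p$ do we obtain a positive proportion of the genus. Proposition \ref{half-prop} does give nearly half of the genus for all $p$ up to a small power of $N$, with $O(\log N)$ exceptions that depend on $N$.
\end{rmk}

\subsection{New ingredients and relationship with earlier work}

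The standard sources of ordinary forms all require a special level or weight. Eisenstein congruences give ordinary forms of weight $2$ and prime level $N$ when $p$ divides the numerator of $(N-1)/12$ \cite{Mazur}. Forms with complex multiplication require the level to be divisible by a suitable discriminant, and level raising starts from a form already known to be ordinary. Newforms of weight $2$ and level $p$ give ordinary forms of level $1$ and weight $p+1$. Sawin used congruences to obtain the ordinary forms needed in his proof that $\overline{M}_{1,n}$ is not uniruled in characteristic $p$ for $n\geq p\geq 11$ \cite{Sawin}; Theorem \ref{ThmIII} replaces $p$ by $4\sqrt p+1$ there. For $p=2$ and prime level, Kedlaya and Medvedovsky obtain many ordinary eigensystems from class groups \cite{KM}. For odd $p$, we know of no earlier result that covers all large prime levels. Theorem \ref{ThmI} may be compared with Poonen's theorem that the gonality of modular curves in characteristic $p$ tends to infinity \cite{Poonen}.

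Our proofs start from the fact that the trace of $T_n$ modulo $p$ sees only ordinary forms when $p\mid n$. This is classical: see Koike \cite{Koike}, and Horie \cite{Horie} for the use of trace formulas modulo $p$ to study class numbers. The difficulty is that the trace is a sum of many class numbers whose residues are unknown.

For Theorem \ref{ThmI} we twist by the Fricke involution, which leaves essentially one class number when $4n<N$. This simplification has been used over $\mathbb{R}$ to study biases of Fourier coefficients, for instance in \cite{MP}. {\bf We use it modulo $p$, where we exploit the incompatibility between the Hecke relations for class numbers and the Hecke relations in weight $2$.} No information about the value of the class number is needed for the first part of the theorem.

For Theorem \ref{ThmII} we regard the trace as an element of a group ring. We bound its kernel by an argument of F\o lner type, as in approximation theorems for amenable groups \cite{Elek}, using the ball-growing decomposition of \cite{Awerbuch}. For Theorem \ref{ThmIII} we lift the trace to a cyclotomic integer and bound its norm. To see that the lift is nonzero, we average over Galois conjugates in the manner of \cite{Rohrlich}.

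\subsection{Structure of the paper}

Section \ref{background} fixes notation and states the three trace formulas that we need. Sections \ref{level-sec}, \ref{char-sec} and \ref{weight-sec} prove Theorems \ref{ThmI}, \ref{ThmII} and \ref{ThmIII}, respectively, and can be read independently of one another. Section \ref{app-sec} contains the applications.

\section{Background and setup}\label{background}

\subsection{Ordinary forms and $p$-ranks}

Fix a prime $p$ and embeddings of $\overline{\QQ}$ into $\mathbb{C}$ and $\overline{\QQ}_p$. Let $\mm$ be the maximal ideal of the valuation ring of $\overline{\QQ}_p$, and let $\FF$ be its residue field. {\bf All levels are prime to $p$, and all weights are at least $2$.}

An \emph{eigenform} in $S_k(N,\chi)$ is a common eigenvector of the $T_n$ with $(n,N)=1$. Its eigenvalues $a_n(f)$ are algebraic integers, and their reductions modulo $\mm$ form its \emph{eigensystem}. We call $f$ and its eigensystem \emph{ordinary} if $a_p(f)\notin\mm$.

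\begin{lem}\label{nonord-lem}
If $f$ is not ordinary, $p\mid n$ and $(n,N)=1$, then $a_n(f)\in\mm$.
\end{lem}

\begin{proof}
Write $n=p^jm$ with $p\nmid m$. Since $k\geq2$, the Hecke recursion gives $a_n(f)\equiv a_p(f)^ja_m(f)\pmod\mm$.
\end{proof}

For a modular curve $X$ of level prime to $p$, let $\gamma_p(X)$ be the $p$-rank of its reduction to $\FF$. By the Eichler--Shimura relation, the characteristic polynomial of Frobenius for $X_0(N)$ or $X_1(N)$ is $\prod_f(Y^2-a_p(f)Y+\chi_f(p)p)$, where $f$ runs over an eigenbasis in weight $2$. The $p$-rank is the number of unit roots. It therefore equals the number of ordinary forms in that basis.

\subsection{Class numbers}

Let $H(D)$ be the Hurwitz class number, with $H(D)=0$ unless $D$ is a positive integer congruent to $0$ or $3$ modulo $4$. For such $D$, the number $6H(D)$ is a positive integer, and
\begin{equation}\label{siegel}
D^{1/2-\varepsilon}\ll_\varepsilon H(D)\ll_\varepsilon D^{1/2+\varepsilon}.
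\end{equation}
The lower bound is Siegel's theorem. It also holds for the class number $h(-D)$ of the order of discriminant $-D$.

Write $\sigma(n)$ for the sum of the divisors of $n$. If $-D_0$ is a fundamental discriminant, then $H(D_0f^2)=H(D_0)\sum_{d\mid f}\mu(d)\leg{-D_0}{d}\sigma(f/d)$. So if $-D$ is a discriminant whose conductor is not divisible by the prime $r$, then
\begin{equation}\label{Hrel}
H(Dr^{2j})=H(D)\left(\sigma(r^j)-\leg{-D}{r}\sigma(r^{j-1})\right)\qquad(j\geq1).
\end{equation}
We also use the Kronecker--Hurwitz relation
\begin{equation}\label{KH}
\sum_{|t|<2\sqrt p}H(4p-t^2)=2p.
\end{equation}

\subsection{Three trace formulas}

Let $P_k(t)$ be the coefficient of $x^{k-2}$ in $(1-tx+px^2)^{-1}$. Then $P_k(t)\equiv t^{k-2}\pmod p$, where $0^0=1$. We need two cases of the Eichler--Selberg formula, for which see \cite[Theorem 2.2]{SV}. For even $k\geq4$,
\begin{equation}\label{TF1}
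\Tr\left(T_p\mid S_k(\SL_2(\ZZ))\right)=-1-\frac12\sum_{|t|<2\sqrt p}P_k(t)H(4p-t^2).
\end{equation}
For a prime $\ell>4p$ and a nontrivial character $\chi$ modulo $\ell$ with $\chi(-1)=(-1)^k$,
\begin{equation}\label{TF2}
\Tr\left(T_p\mid S_k(\ell,\chi)\right)=-1-\chi(p)-\frac12\sum_{|t|<2\sqrt p}P_k(t)H(4p-t^2)\sum_{\substack{x\in\FF_\ell\\ x^2-tx+p=0}}\chi(x).
\end{equation}

The third formula involves the Fricke involution $W_N$.

\begin{defi}
A positive integer $n$ is \emph{small for $N$} if $(n,N)=1$ and $4n<N$, and if in addition $n+1<\sqrt N$ when $N$ is a square. For any $n$ prime to $N$, put
\[
h_N(n)=\frac12\sum_{u\mid N}\mu(u)H(4Nn/u^2).
\]
\end{defi}

\begin{prop}\label{TF3}
If $n$ is small for $N$, then
\[
\Tr\left(T_nW_N\mid S_2(\Gamma_0(N))\right)=\sigma(n)-h_N(n).
\]
In particular, $h_N(n)\in\ZZ$.
\end{prop}

\begin{proof}
We use the formula of Skoruppa and Zagier \cite{SZ}, in the form given in \cite[Theorem 4]{Popa}. For $(n,N)=1$, it expresses the trace as the sum of $\sigma(n)$, the elliptic terms
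\[
-\frac12\sum_{\substack{t^2\leq 4Nn\\ N\mid t}}\ \sum_{u\mid N}\mu(u)H\left(\frac{4Nn-t^2}{u^2}\right),
\]
and hyperbolic terms indexed by the factorizations $Nn=ad$ with $a,d>0$ and $N\mid a+d$. Since $4n<N$, only $t=0$ occurs in the elliptic sum.

Suppose that there is a hyperbolic term. At a prime dividing $N$, the valuations of $a$ and $d$ add up to that of $N$, so $N\mid a+d$ forces them to be equal. Hence $N=M^2$, $a=Ma'$ and $d=Md'$, with $a'd'=n$ and $M\mid a'+d'$. This gives $M\leq n+1$, which is excluded.

Finally, the trace is a rational algebraic integer, so $h_N(n)\in\ZZ$.
\end{proof}

\section{Ordinary forms of weight $2$ at all large levels}\label{level-sec}

The main result of this section is the following.

\begin{thm}\label{level-thm}
Let $N$ be prime to $p$.
\begin{enumerate}
\item If $p$ is odd and $N$ is sufficiently large in terms of $p$, then $\gamma_p(X_0(N))>0$.
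\item If $p\geq7$, and $N>16p$ is odd and not a square, then $\gamma_p(X_0(N))>0$.
\item For every $\varepsilon>0$, we have $\gamma_2(X_0(N))\geq N^{1/2-\varepsilon}$ for all sufficiently large odd $N$.
\end{enumerate}
\end{thm}

The operators $W_N$ and $T_n$, for $(n,N)=1$, commute and are self-adjoint. Fix a common eigenbasis of $S_2(\Gamma_0(N))$, and write $W_Nf=w_ff$. By Lemma \ref{nonord-lem} and Proposition \ref{TF3}, whenever $n$ is small for $N$ and divisible by $p$, we have
\begin{equation}\label{basic}
\sum_{f\text{ ordinary}}w_fa_n(f)\equiv\sigma(n)-h_N(n)\pmod\mm.
\end{equation}

\subsection{The case of odd $p$}

\begin{lem}\label{hrel-lem}
Let $(n,N)=1$, let $r\nmid Nn$ be an odd prime, and put $\epsilon=\leg{-Nn}{r}$. Then
\[
h_N(nr^2)=(1+r-\epsilon)h_N(n),\qquad h_N(nr^4)=\left(1+r+r^2-\epsilon(1+r)\right)h_N(n).
\]
\end{lem}

\begin{proof}
Let $u\mid N$ and $D=4Nn/u^2$. Since $r\nmid u$ and $r^2\equiv1\pmod4$, the number $-Dr^{2j}$ is a discriminant exactly when $-D$ is. In that case $r\nmid D$ and $\leg{-D}{r}=\epsilon$. Now apply \eqref{Hrel} to each term of $h_N$.
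\end{proof}

\begin{proof}[Proof of Theorem \ref{level-thm}(1) and (2)]
Suppose that $\gamma_p(X_0(N))=0$. Then \eqref{basic} says that
\begin{equation}\label{zero}
h_N(n)\equiv\sigma(n)\pmod p\qquad\text{for all small $n$ divisible by $p$.}
\end{equation}

(1) Let $r$ be the least odd prime not dividing $Np$, so that $r\ll_p\log N$. Choose a residue class modulo $pr$ that is $1$ modulo $p$ and a quadratic nonresidue modulo $r$. For large $N$, the Siegel--Walfisz theorem gives at least $N^{1/5}$ primes $s\leq N^{1/4}$ in this class. Choose one that does not divide $N$. For large $N$, the integers $p$, $ps$, $pr^2$ and $psr^2$ are all small for $N$.

Let $n\in\{p,ps\}$. Then $\sigma(n)$ is $1$ or $2$ modulo $p$, hence a unit. By \eqref{zero} and Lemma \ref{hrel-lem},
\[
\sigma(n)(1+r+r^2)=\sigma(nr^2)\equiv h_N(nr^2)\equiv\sigma(n)\left(1+r-\leg{-Nn}{r}\right)\pmod p.
\]
Thus $\leg{-Nn}{r}\equiv-r^2\pmod p$ for both values of $n$. The two symbols have opposite signs, because $\leg{s}{r}=-1$. As $p$ is odd, this is a contradiction.

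(2) Here $p$ and $4p$ are small for $N$. Since $N$ is odd, only the $u$ with $u^2\mid N$ contribute to $h_N(p)$ and $h_N(4p)$. For these $u$, the integer $D=Np/u^2$ is congruent to $Np$ modulo $8$. Formula \eqref{Hrel} with $r=2$ gives
\[
\begin{array}{ll}
H(16D)=3H(4D)&\text{if }D\equiv1\pmod4,\\
H(4D)=2H(D),\quad H(16D)=4H(D)&\text{if }D\equiv7\pmod8,\\
H(4D)=4H(D),\quad H(16D)=10H(D)&\text{if }D\equiv3\pmod8.
\end{array}
\]
Hence $2h_N(4p)=c\,h_N(p)$, with $c=6$, $4$ or $5$, respectively. But \eqref{zero} gives $h_N(p)\equiv1$ and $h_N(4p)\equiv7\pmod p$. So $p$ divides $14-c\in\{8,10,9\}$, contradicting $p\geq7$.
\end{proof}

\subsection{The case $p=2$}

In characteristic $2$ the Fricke involution is wild, and we use its fixed points directly.

\begin{proof}[Proof of Theorem \ref{level-thm}(3)]
Let $N>3$ be odd, and let $X$ be the reduction of $X_0(N)$ to $\FF=\overline{\FF}_2$. The involution $W_N$ of $X$ is nontrivial, since it exchanges the cusps $0$ and $\infty$. Let $F$ be its number of fixed points. The Deuring--Shafarevich formula \cite{Subrao} reads
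\[
\gamma_2(X)-1=2\left(\gamma_2(X/W_N)-1\right)+F,
\]
so $\gamma_2(X)\geq F-1$.

Suppose that an elliptic curve $E/\FF$ has an endomorphism $\phi$ with $\phi^2=-N$ that is not divisible by any odd prime. Then $\ker\phi$ is cyclic of order $N$ and equals $\phi(E[N])$. So $(E,\ker\phi)$ is fixed by $W_N$.

If $N\equiv7\pmod8$, then the order of discriminant $-N$ has odd conductor and $2$ splits in it. By Deuring's theory, it is the endomorphism ring of $h(-N)$ nonisomorphic curves over $\FF$. Taking $\phi=\sqrt{-N}$ gives $F\geq h(-N)$.

Otherwise, let $E$ be the supersingular curve, whose endomorphism ring is the Hurwitz order. By Gauss's theorem, the equation $x^2+y^2+z^2=N$ has $12h(-4N)$ primitive solutions if $N\equiv1\pmod4$, and $24h(-N)$ if $N\equiv3\pmod8$. Each gives an endomorphism $\phi=xi+yj+zk$ as above. If $\phi$ and $\phi'$ give the same point of $X$, then $\phi'=a\phi b$ with $a,b\in\operatorname{Aut}(E)$. So each point arises at most $24^2$ times.

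In all cases, Siegel's theorem gives $F\gg_\varepsilon N^{1/2-\varepsilon}$ for every $\varepsilon>0$.
\end{proof}

\subsection{Polynomial growth}

A single class number prime to $p$ forces many ordinary eigensystems.

\begin{thm}\label{power-thm}
Let $p\geq5$, and suppose that $N$ is not a square. Let $n$ be small for $N$ and divisible by $p$, and assume that $p\nmid h_N(n)$. Let $\mathcal R$ be the set of odd primes $r<(N/4n)^{1/4}$ with $r\nmid Nn$ and $r\not\equiv\pm1\pmod p$. Then $S_2(\Gamma_0(N))$ has at least $|\mathcal R|-1$ distinct ordinary eigensystems.
\end{thm}

\begin{proof}
For $r\in\mathcal R$, put $\epsilon_r=\leg{-Nn}{r}$ and
\[
A_r=1+r-\epsilon_r,\qquad B_r=1+r+r^2-\epsilon_r(1+r),\qquad S_r=T_{r^2}-A_r.
\]
Consider the matrix $M$ with entries $M_{r,s}=\Tr(S_rS_sT_nW_N)$, for $r,s\in\mathcal R$. Writing $S_r(f)$ for the eigenvalue of $S_r$ on $f$, we have
\[
M_{r,s}\equiv\sum_{f\text{ ordinary}}w_fa_n(f)S_r(f)S_s(f)\pmod\mm.
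\]
The forms with a given eigensystem contribute a matrix of rank at most $1$. So it suffices to show that $M$ has rank at least $|\mathcal R|-1$ modulo $p$.

The Hecke relations give
\begin{align*}
S_rS_s&=T_{r^2s^2}-A_sT_{r^2}-A_rT_{s^2}+A_rA_s\qquad(r\neq s),\\
S_r^2&=T_{r^4}+(r-2A_r)T_{r^2}+r^2+A_r^2.
\end{align*}
Since $nr^2s^2<N/4$, Proposition \ref{TF3} applies to every term of $S_rS_sT_n$. The function $\sigma$ satisfies the Hecke relations of weight $2$, so it contributes
\[
\sigma(n)\left(\sigma(r^2)-A_r\right)\left(\sigma(s^2)-A_s\right)
\]
to $M_{r,s}$. This is a matrix of rank at most $1$.

For $r\neq s$, Lemma \ref{hrel-lem} gives $h_N(nr^2s^2)=A_rA_sh_N(n)$, so the contribution of $h_N$ to $M_{r,s}$ is zero. Its contribution to $M_{r,r}$ is
\[
-h_N(n)\left(B_r+rA_r+r^2-A_r^2\right)=
\begin{cases}
-2r^2h_N(n)&\text{if }\epsilon_r=1,\\
-2(r^2-1)h_N(n)&\text{if }\epsilon_r=-1.
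\end{cases}
\]
Both values are prime to $p$. So modulo $p$, the matrix $M$ is the sum of an invertible diagonal matrix and a matrix of rank at most $1$.
\end{proof}

\begin{cor}\label{power-cor}
Fix $p\geq5$ and $0<\delta\leq1$. Suppose that $m\leq N^{1-\delta}$, that $pmN$ is squarefree, and that $p$ does not divide the class number of $\QQ(\sqrt{-pmN})$. If $N$ is sufficiently large, then
\[
\gamma_p(X_0(N))\gg_{p,\delta}N^{\delta/4}/\log N.
\]
\end{cor}

\begin{proof}
Take $n=pm$. Since $Nn$ is squarefree, $2h_N(n)=H(4Nn)$, and this is $1$, $2$ or $4$ times the class number. The prime number theorem for the class $2$ modulo $p$ gives $|\mathcal R|\gg_{p,\delta}N^{\delta/4}/\log N$, as only $O(\log N)$ primes divide $2Nn$.
\end{proof}

\subsection{Varying the prime}

For comparison, we record what can be obtained from the sizes of the eigenvalues when a few primes $p$ may be discarded.

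\begin{prop}\label{half-prop}
For every $\varepsilon>0$ there are $\delta,C>0$ with the following property. Let $N\geq2$, and let $g$ be the genus of $X_0(N)$. Then $\gamma_p(X_0(N))\geq(\frac12-\varepsilon)g$ for all primes $p\leq N^\delta$ outside a set $\mathcal E$ with $\sum_{p\in\mathcal E}\log p\leq C\log N$.
\end{prop}

\begin{proof}
We may assume that $g>0$. Let $f$ be a newform of level dividing $N$, with coefficient field $K$ of degree $d\leq N^2$. By the Sturm bound, the $a_n(f)$ with $n\leq N^2$ span $K$ over $\QQ$. All their conjugates have absolute value at most $2N^2$. Hadamard's inequality then gives $|\operatorname{disc}K|\leq(4dN^4)^d\leq(2N)^{6d}$.

Suppose that $a_p(f)\neq0$. The number of conjugates of $f$ that are not ordinary is $\sum e_{\mathfrak p}f_{\mathfrak p}$, summed over the primes $\mathfrak p\mid p$ of $K$ that divide $a_p(f)$. Write $e_{\mathfrak p}=(e_{\mathfrak p}-1)+1$. Since the norm of $a_p(f)$ is at most $(2\sqrt p)^d$ in absolute value, the sum is at most
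\[
v_p(\operatorname{disc}K)+d\left(\frac12+\frac{\log2}{\log p}\right).
\]

Let $D_p$ be the sum of $v_p(\operatorname{disc}K)$ over the Galois orbits of newforms, each counted with its multiplicity in $S_2(\Gamma_0(N))$. Then $\sum_pD_p\log p\leq6g\log2N$. Let $\mathcal E$ consist of the primes dividing $N$, the primes $p\leq2^{3/\varepsilon}$, and the primes with $D_p>\varepsilon g/3$. This set satisfies the stated bound.

Finally, Murty and Sinha \cite{MS} prove that for $p\nmid N$, every eigenvalue of $T_p$ on $S_2(\Gamma_0(N))$ has multiplicity $O(g\log p/\log N)$. So if $\delta$ is small, at most $\varepsilon g/3$ forms have $a_p=0$. Adding the contributions, at most $(\frac12+\varepsilon)g$ forms fail to be ordinary.
\end{proof}

\section{Ordinary forms with almost every nebentypus}\label{char-sec}

\begin{thm}\label{char-thm}
Let $p\geq5$ and $\varepsilon>0$. There is a constant $C=C(p,\varepsilon)$ with the following property. Let $\ell$ be a prime with $\log\ell\geq Cp^a$, where $p^a$ is the $p$-part of $\ell-1$. Then, for all but at most $\varepsilon\ell$ characters $\chi$ modulo $\ell$, the space $S_k(\ell,\chi)$ contains an ordinary eigenform for every $k\geq2$ with $\chi(-1)=(-1)^k$.
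\end{thm}

Assume that $\ell>4p$, and let $\Delta$ be the quotient of $\FF_\ell^\times$ by its Sylow $p$-subgroup. Let $g_1,\dots,g_s\in\Delta$ be the images of $p$ and of the roots in $\FF_\ell$ of the polynomials $X^2-tX+p$, for $|t|<2\sqrt p$. Then $s\leq s_0:=8\sqrt p+3$. Put $d_i=2$ if $g_i$ comes from $p$, and $d_i=1$ otherwise.

\subsection{Short relations and small kernels}

\begin{lem}\label{rel-lem}
For each $L\geq1$ there is a constant $C(p,L)$ such that the following holds when $\log\ell\geq C(p,L)p^a$. If $\prod g_i^{v_i}=1$ and $\sum|v_i|\leq L$, then $\sum v_id_i=0$.
\end{lem}

\begin{proof}
Let $K$ be the splitting field over $\QQ$ of the product of the polynomials $X^2-tX+p$, and let $\mathfrak l$ be a prime of $K$ above $\ell$. Each $g_i$ comes from the reduction modulo $\mathfrak l$ of an algebraic integer $\alpha_i\in K$ whose conjugates all have absolute value $p^{d_i/2}$. Put
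\[
\beta=\prod_{v_i>0}\alpha_i^{v_ip^a},\qquad\beta'=\prod_{v_i<0}\alpha_i^{-v_ip^a}.
\]
The relation in $\Delta$ gives $\beta\equiv\beta'\pmod{\mathfrak l}$. So the norm of $\beta-\beta'$ is divisible by $\ell$. Its absolute value is at most $(2p^{Lp^a})^{[K:\QQ]}$, which is less than $\ell$ for a suitable $C(p,L)$. Hence $\beta=\beta'$, and comparing absolute values gives the result.
\end{proof}

\begin{prop}\label{kernel-prop}
For each $\eta>0$ there is a constant $C'(p,\eta)$ such that the following holds when $\log\ell\geq C'(p,\eta)p^a$. For all $c_1,\dots,c_s\in\FF$, multiplication by $\theta=[1]+\sum c_i[g_i]$ on $\FF[\Delta]$ has kernel of dimension at most $\eta|\Delta|$.
\end{prop}

\begin{proof}
Consider the graph on $\Delta$ in which $y$ is joined to each $yg_i^{\pm1}$. Since $\Delta$ is abelian, a ball of radius $\rho$ has at most $(2\rho+1)^{s_0}$ elements. Choose an integer $\rho_0$ with $(1+\eta)^{\rho_0}>(2\rho_0+1)^{s_0}$, and put $C'(p,\eta)=C(p,2\rho_0+1)$.

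We decompose $\Delta$ by repeating the following step until no vertex remains. Pick a remaining vertex $x$, and let $B_\rho$ be the set of remaining vertices within distance $\rho$ of $x$ in the original graph. By the choice of $\rho_0$, there is $\rho<\rho_0$ with $|B_{\rho+1}|\leq(1+\eta)|B_\rho|$. Call $B_\rho$ a \emph{cluster} with center $x$, add $B_{\rho+1}\setminus B_\rho$ to a set $Z$, and remove $B_{\rho+1}$. At the end, $|Z|\leq\eta|\Delta|$, and no edge joins two different clusters.

For $y$ in the cluster with center $x$, write $y=x\prod g_i^{v_i}$ with $\sum|v_i|\leq\rho_0$, and put $\varphi(y)=\sum v_id_i$. By Lemma \ref{rel-lem}, this is well defined. By the same lemma, $\varphi(yg_i^{-1})=\varphi(y)-d_i$ whenever $y$ and $yg_i^{-1}$ lie in the same cluster.

Now let $\xi\in\FF[\Delta]$ be nonzero and vanish on $Z$. Choose a cluster that meets the support of $\xi$, and choose $y$ in this intersection with $\varphi(y)$ minimal. Each $yg_i^{-1}$ either lies in $Z$, or lies in the same cluster and has a smaller value of $\varphi$. So $\xi(yg_i^{-1})=0$ for all $i$, and $(\theta\xi)(y)=\xi(y)\neq0$. Thus restriction to $Z$ is injective on the kernel.
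\end{proof}

\subsection{Proof of Theorem \ref{char-thm}}

Modulo $\mm$, a character $\chi$ of $\FF_\ell^\times$ factors through a character $\bar\chi\colon\Delta\to\FF^\times$, and each character of $\Delta$ arises from exactly $p^a$ characters $\chi$. Since $p\geq5$, the coefficients in \eqref{TF2} are $p$-integral. So for nontrivial $\chi$ with $\chi(-1)=(-1)^k$,
\[
\Tr\left(T_p\mid S_k(\ell,\chi)\right)\equiv-\bar\chi(\theta_k)\pmod\mm,
\]
where $\theta_k\in\FF[\Delta]$ is independent of $\chi$ and has the form considered in Proposition \ref{kernel-prop}. For $k\geq3$, the element $\theta_k$ depends only on $k$ modulo $p-1$. So there are at most $p$ different elements $\theta_k$.

The order of $\Delta$ is prime to $p$. Hence the number of characters of $\Delta$ that kill $\theta_k$ is the dimension of the kernel of $\theta_k$. Apply Proposition \ref{kernel-prop} with $\eta=\varepsilon/2p$. Then at most $\varepsilon\ell/2$ characters $\chi$ satisfy $\bar\chi(\theta_k)=0$ for some $k$. Discard these and the trivial character, enlarging $C$ so that $\ell>4p$ and $\varepsilon\ell\geq2$. For each remaining $\chi$ and each $k$ of the right parity, the trace of $T_p$ is a unit. So one of its eigenvalues is a unit. \qed

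\section{Ordinary forms of level $1$}\label{weight-sec}

\begin{thm}\label{weight-thm}
Let $p\geq17$, and put $T=\lfloor2\sqrt p\rfloor$.
\begin{enumerate}
\item Among any $T$ consecutive even weights $k\geq4$, there is one for which $S_k(\SL_2(\ZZ))$ contains an ordinary eigenform.
\item As $p\to\infty$, there are at least $(\frac14-o(1))\frac{p-1}2$ even classes modulo $p-1$ such that $S_k(\SL_2(\ZZ))$ contains an ordinary eigenform for every $k\geq4$ in the class.
\end{enumerate}
\end{thm}

Define positive integers $c_1=6H(4p-1)+6$ and $c_t=6H(4p-t^2)$ for $2\leq t\leq T$. By \eqref{TF1}, for even $k\geq4$,
\begin{equation}\label{wt}
-6\Tr\left(T_p\mid S_k(\SL_2(\ZZ))\right)\equiv\sum_{t=1}^Tc_tt^{k-2}\pmod p.
\end{equation}
An ordinary eigenform exists whenever the right side is nonzero. Since $2T<p$, the integers $1,\dots,T$ have distinct images in the cyclic group $G=\FF_p^\times/\{\pm1\}$.

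\begin{proof}[Proof of Theorem \ref{weight-thm}(1)]
By \eqref{KH}, we have $\sum c_t\leq6p+6<Tp$. So some $c_t$ is prime to $p$. The squares $t^2$ are distinct and nonzero modulo $p$. By the Vandermonde determinant, the right side of \eqref{wt} cannot vanish for $T$ consecutive even values of $k$.
\end{proof}

\subsection{A cyclotomic lift of the trace}

For a character $\chi\colon G\to\overline{\QQ}^\times$, put
\[
\Theta(\chi)=\sum_{t=1}^Tc_t\chi(t).
\]
Under our embedding into $\overline{\QQ}_p$, the characters of $G$ are the even powers of the Teichm\"uller character $\omega$. So $\Theta(\chi)\in\ZZ_p$, and $\Theta(\omega^{k-2})$ reduces to the right side of \eqref{wt}.

\begin{lem}\label{nonzero-lem}
If $p$ is sufficiently large and $\chi$ has order at least $p^{2/3}$, then $\Theta(\chi)\neq0$.
\end{lem}

\begin{proof}
Let $\mathcal P$ be the set of primes $q$ with $\sqrt p<q\leq\frac32\sqrt p$. We first claim that each $x\in G$ equals $t/q$ for at most $10$ pairs $(t,q)$ with $1\leq t\leq T$, $q\in\mathcal P$ and $t\neq q$.

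Since $t<2q$, these fractions are in lowest terms and lie in the interval $(0,2)$. If two distinct ones are congruent modulo $p$, then $tq'-t'q$ is a nonzero multiple of $p$, and so $|t/q-t'/q'|\geq4/9$. Each of the two lifts of $x$ to $\FF_p^\times$ therefore accounts for at most $5$ pairs. This proves the claim.

Suppose that $\Theta(\chi)=0$ for a character of order $d$. By Galois conjugation, the same holds for every character of order $d$. Let $C_d$ be the sum of these characters. Then
\[
0=\sum_{q\in\mathcal P}\sum_{t=1}^Tc_tC_d(t/q)=\varphi(d)\sum_{q\in\mathcal P}c_q+\sum_{q\in\mathcal P}\sum_{t\neq q}c_tC_d(t/q),
\]
where $\varphi$ now denotes Euler's function.

We have $C_d=\sum_{e\mid d}\mu(d/e)\sum_{\psi^e=1}\psi$. Each inner sum is a nonnegative function on $G$ whose values add up to $|G|$. So $\sum_{x\in G}|C_d(x)|\leq|G|\tau(d)$, where $\tau(d)$ is the number of divisors of $d$. Together with the claim, this gives
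\[
\varphi(d)\sum_{q\in\mathcal P}c_q\leq10\,|G|\,\tau(d)\max_tc_t.
\]
For $q\in\mathcal P$ we have $4p-q^2\geq7p/4$. So \eqref{siegel} and the prime number theorem show that the left side is $\gg_\varepsilon d\,p^{1-\varepsilon}$, while the right side is $\ll_\varepsilon p^{3/2+\varepsilon}$. Hence $d\ll_\varepsilon p^{1/2+2\varepsilon}$.
\end{proof}

\subsection{Proof of Theorem \ref{weight-thm}(2)}

Let $\mathcal X$ be the set of characters of $G$ of order at least $p^{2/3}$. It omits at most $\tau(p-1)p^{2/3}=o(p)$ characters. It is stable under Galois conjugation, so by Lemma \ref{nonzero-lem},
\[
\Pi=\prod_{\chi\in\mathcal X}\Theta(\chi)
\]
is a nonzero rational integer for large $p$. The inequality of arithmetic and geometric means, Parseval's identity and \eqref{siegel} give
\[
|\Pi|^{2/|\mathcal X|}\leq\frac1{|\mathcal X|}\sum_{\chi}|\Theta(\chi)|^2=\frac{|G|}{|\mathcal X|}\sum_{t=1}^Tc_t^2\leq p^{3/2+o(1)}.
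\]
Each $\Theta(\chi)$ lies in $\ZZ_p$. So the number of $\chi\in\mathcal X$ for which it is not a unit is at most
\[
v_p(\Pi)\leq\frac{\log|\Pi|}{\log p}\leq\left(\frac34+o(1)\right)|\mathcal X|.
\]
At least $(\frac14-o(1))|G|$ characters $\omega^{k-2}$ remain. For each of them, the right side of \eqref{wt} is nonzero. \qed

\section{Applications}\label{app-sec}

\subsection{Modular curves}

The $p$-rank does not decrease in a cover of curves. So Theorem \ref{level-thm} shows that only finitely many of the curves $X_0(N)$, $X_1(N)$ and $X(N)$ with $p\nmid N$ have $p$-rank $0$. For the last two families, Theorem \ref{char-thm} gives polynomial bounds with no hypothesis on class numbers.

\begin{cor}
Fix $p\geq5$, and let $\ell\to\infty$ through primes for which the $p$-part of $\ell-1$ is $o(\log\ell)$. Then
\[
\gamma_p(X_1(\ell))\geq\left(\tfrac12-o(1)\right)\ell,\qquad\gamma_p(X(\ell))\geq\left(\tfrac14-o(1)\right)\ell^2,
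\]
where $X(\ell)$ denotes the connected curve.
\end{cor}

\begin{proof}
The first bound follows from Theorem \ref{char-thm} with $k=2$, on summing over the even characters.

For the second, let $\SL_2(\FF_\ell)$ act on $V=H^1_{\text{\'et}}(X(\ell)_\FF,\overline{\QQ}_p)$, which has dimension $\gamma_p(X(\ell))$. The invariants of the upper unipotent subgroup $U$ have dimension $\gamma_p(X_1(\ell))$. The trivial representation does not occur in $V$, since $X(1)$ has genus $0$. By the character table of $\SL_2(\FF_\ell)$, every nontrivial irreducible representation $\pi$ satisfies $\dim\pi\geq\frac{\ell+1}2\dim\pi^U$. Hence $\gamma_p(X(\ell))\geq\frac{\ell+1}2\gamma_p(X_1(\ell))$.
\end{proof}

\subsection{Galois representations and Hida families}

\begin{cor}
Let $p\geq7$, and let $N>16p$ be a prime with $N\not\equiv1\pmod p$. Then there is an irreducible representation $\bar\rho\colon\operatorname{Gal}(\overline{\QQ}/\QQ)\to\mathrm{GL}_2(\FF)$ that arises from an ordinary newform in $S_2(\Gamma_0(N))$.
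\end{cor}

\begin{proof}
Theorem \ref{level-thm}(2) gives an ordinary eigenform, which is new because $N$ is prime. By \cite{Mazur}, its residual representation can be reducible only if $p$ divides the numerator of $(N-1)/12$.
\end{proof}

Every ordinary eigenform of level $1$ lies in a Hida family of tame level $1$ \cite{Hida}. So Theorem \ref{weight-thm}(2) says that a proportion at least $\frac14-o(1)$ of the even components of $p$-adic weight space carry a cuspidal Hida family of tame level $1$.

\subsection{Moduli of pointed elliptic curves}

Sawin \cite{Sawin} proves that if $S_k(\SL_2(\ZZ))$ contains an ordinary eigenform, then $\overline{M}_{1,n}$ is not uniruled in characteristic $p$ for $n\geq k-1$. Theorem \ref{weight-thm}(1) supplies such a weight with $k\leq2T+2\leq4\sqrt p+2$. This gives the following improvement of the range $n\geq p$ obtained in \cite{Sawin}.

\begin{cor}
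If $p\geq17$ and $n\geq4\sqrt p+1$, then $\overline{M}_{1,n}$ is not uniruled in characteristic $p$.
\end{cor}

\end{document}
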